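\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\rank{\operatorname{rank}}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{THMDET}{Theorem~\ref{thm:det}}
\newtheorem*{THMRAND}{Theorem~\ref{thm:rand}}
\newtheorem*{THMSPARSE}{Theorem~\ref{thm:sparse}}
\newtheorem*{THMUPPER}{Theorem~\ref{thm:upper}}

\begin{document}
\title{Every order versus all orders: Separating decision diagrams from commutative programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy proved that Boolean functions have bounded communication complexity under every bipartition of their variables if and only if they are computed by programs over a finite commutative monoid.
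We show that this equivalence fails exponentially for polynomial width.
We give an explicit function of $n$ variables that has an ordered binary decision diagram of width at most $n$ in each order of the variables, while a single program that works for all orders needs $2^{\sqrt n/3}$ states, whether or not its transitions commute.
For a variant of the function, $2^{\Omega(n^{1/4})}$ states are needed even with randomness.
This answers in the negative the Boolean version of the question whether commutative read-once branching programs efficiently simulate any-order ones.

Furthermore we prove an exponential lower bound on the size of the monoid for a function with at most $n$ satisfying assignments, and we show that a monoid of size $(16w)^w$ suffices for every function of width at most $w$ in each order.
\end{abstract}

\section{Introduction}\label{sec:intro}
An ordered binary decision diagram, or \emph{OBDD}, evaluates a Boolean function by reading the variables once in a prescribed order and keeping one of $w$ states \cite{Bryant,Wegener}.
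The number $w$ is its width.
The least possible width can depend heavily on the order, but some functions have small width in every order.
Parity and majority are examples, and for them the reason is plain: one counter handles all orders at once.

More generally, a \emph{program over a commutative monoid} $M$ assigns an element of $M$ to each value of each variable, and determines the output from the product of the assigned elements.
It gives an OBDD of width $\abs{M}$ in every order, always with the same transitions.
Is this the only way for a function to have small width in every order?

For bounded width the answer is yes.
Szegedy~\cite{Szegedy} proved that a language has bounded two-party communication complexity under every bipartition of the variables if and only if it is recognized by programs over a finite commutative monoid; see also \cite{CKKSTT}.
For polynomial width, the question has been studied in algebraic complexity.
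Ramya and Tengse~\cite{RT} proposed comparing polynomials that have small read-once oblivious algebraic branching programs in every order with those that have a small program whose coefficient matrices commute.
Bhargava and Tengse~\cite{BT} constructed small commutative programs for polynomials with few linearly independent partial derivatives, for which the programs in different orders had not been known to be related.

We settle the Boolean version of this question, which is the same as asking whether Szegedy's theorem extends from bounded to polynomial width.
For a Boolean function $f$, we consider the following three numbers.
\begin{itemize}
\item $w(f)$ is the least $w$ such that for every order, some program with $w$ states computes $f$ in that order.
\item $s(f)$ is the least $s$ such that some program with $s$ states computes $f$ in every order.
\item $\mu(f)$ is the least size of a commutative monoid over which some program computes $f$.
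\end{itemize}
Precise definitions are in Section~\ref{sec:def}.
We have $w(f)\le s(f)\le\mu(f)$, and by Szegedy's theorem $\mu(f)$ is bounded by a function of $w(f)$.
Our main theorem says that exchanging the two quantifiers already has an exponential cost.

\begin{THMDET}
For every integer $k\ge4$, there is an explicit function $f$ of $n=k(2k+1)$ variables such that $w(f)\le n$ and
\[
\mu(f)\ge s(f)\ge 2^{\sqrt n/3}.
\]
\end{THMDET}

In terms of data streams, $O(\log n)$ bits of memory suffice if the order of arrival is announced beforehand, whatever that order is, and $\Omega(\sqrt n)$ bits are needed if it is not.
This contrasts with known simulations, such as that of Feldman, Muthukrishnan, Sidiropoulos, Stein, and Svitkina~\cite{FMSSS} for symmetric functions, and those of Ganguly~\cite{Ganguly} and Li, Nguyen, and Woodruff~\cite{LNW} for streams with deletions, which turn streaming algorithms into mergeable summaries or linear sketches.
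Randomness does not close our gap.

\begin{THMRAND}
For every positive integer $k$, there is an explicit function $f$ of $n=k(144k^3+1)$ variables such that $w(f)\le n$ and every randomized program computing $f$ in every order has at least $2^{n^{1/4}/175}$ states.
\end{THMRAND}

The simplest functions with small $w(f)$ are those with few satisfying assignments, because a function with $N$ of them has $w(f)\le N+1$.
Commutative monoids cannot handle even these.

\begin{THMSPARSE}
For infinitely many $n$, there is a function $f$ of $n$ variables with at most $n$ satisfying assignments such that $\mu(f)>2^{n^{1/6}}$.
\end{THMSPARSE}

Finally we prove a quantitative form of Szegedy's theorem, which shows that the loss is never more than exponential in a polynomial.

\begin{THMUPPER}
Let $f$ be a Boolean function whose communication matrices all have rank at most $w$, where $w$ is a positive integer. Then $\mu(f)\le(16w)^w$.
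In particular, this holds if $w(f)\le w$.
\end{THMUPPER}

Thus the largest values of $s(f)$ and of $\mu(f)$ among the functions with $w(f)\le w$ are both $2^{w^{\Theta(1)}}$.
The bounds are collected in Table~\ref{tab:bounds}.

\begin{table}
\centering
\begin{tabular}{lcc}
\toprule
Model & Lower bound & Upper bound\\
\midrule
One program for all orders & $2^{\Omega(\sqrt w)}$ & $(16w)^w$\\
One randomized program for all orders & $2^{\Omega(w^{1/4})}$ & $(16w)^w$\\
Program over a commutative monoid & $2^{\Omega(\sqrt w)}$ & $(16w)^w$\\
\bottomrule
\end{tabular}
\caption{The number of states needed, in the worst case, for a function having width at most $w$ in each order.}
\label{tab:bounds}
\end{table}

We know of no earlier superpolynomial separation of $w(f)$ from $s(f)$ or $\mu(f)$.
We should be clear about the scope of the results.
The question raised explicitly in the papers above is the algebraic one, and we do not settle it: each of our functions is a sum of at most $n$ products of literals, and so it has a small commutative algebraic branching program.

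The paper is organized as follows.
Section~\ref{sec:def} defines the three parameters.
Section~\ref{sec:main} describes our explicit function and proves the deterministic and randomized lower bounds.
Section~\ref{sec:sparse} treats functions with few satisfying assignments, and Section~\ref{sec:upper} proves the upper bound.

\section{Programs and orders of variables}\label{sec:def}
We write $[k]=\{1,\ldots,k\}$.
Logarithms have base $2$.
We use $H$ and $I$ for entropy and mutual information, and refer to \cite{CT} for their basic properties and for the inequalities of Fano and Pinsker.

\subsection{Programs}
Let $V$ be a finite set of variables and let $f:\{0,1\}^V\to\{0,1\}$.
A \emph{letter} is a pair $(v,c)\in V\times\{0,1\}$.
A \emph{stream} is a sequence of letters in which no variable occurs twice.
It is \emph{complete} if every variable occurs, and then it specifies an order of $V$ and an input in $\{0,1\}^V$.

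A \emph{program} consists of a finite set $\Omega$ of states, an initial state, an output function $\Omega\to\{0,1\}$, and a map $\delta_{v,c}:\Omega\to\Omega$ for each letter $(v,c)$.
A stream \emph{leads to} the state obtained by applying the maps of its letters in turn to the initial state.
The program \emph{computes $f$ in an order} if every complete stream with that order leads to a state whose output is the value of $f$ on the specified input.
A program with $w$ states computing $f$ in a given order is the same as a levelled OBDD of width $w$ in that order.
This defines $w(f)$ and $s(f)$.
Allowing the maps to depend also on the number of letters read would change $s(f)$ by a factor of at most $\abs{V}+1$.

A \emph{randomized program} with $N$ states is a probability distribution on programs with at most $N$ states.
It computes $f$ in every order if, for each complete stream, the output is correct with probability at least $2/3$.
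Since each variable is read once, this includes programs that toss fresh coins at each step.

A \emph{program over a commutative monoid} $M$ consists of an element $m_v(c)\in M$ for each letter and an output function $M\to\{0,1\}$.
It computes $f$ if the output of $\prod_{v\in V}m_v(x_v)$ is $f(x)$ for all $x$.
This defines $\mu(f)$.
Taking $\Omega=M$ shows that $s(f)\le\mu(f)$.
Note also that if $\delta_{u,c}$ and $\delta_{v,c'}$ commute whenever $u\ne v$, then a program computing $f$ in one order computes it in all orders.
So lower bounds on $s(f)$ apply to such programs as well.

\subsection{Subfunctions}
For $S\subseteq V$, the \emph{communication matrix} of $f$ for $S$ is the $\{0,1\}^S\times\{0,1\}^{V\setminus S}$ matrix of values of $f$.
Its rows are the \emph{subfunctions} of $f$ for $S$.
Ranks of communication matrices are taken over the rationals.

In a given order, a program needs different states for different subfunctions after each initial segment, and it can use the subfunctions themselves as its states.
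Hence $w(f)$ is the maximum, over all $S\subseteq V$, of the number of distinct subfunctions for $S$.
In particular, every communication matrix has rank at most $w(f)$.
If $f$ has $N$ satisfying assignments, then every communication matrix has at most $N$ nonzero rows, and so $w(f)\le N+1$.

\section{One program for all orders}\label{sec:main}
\subsection{The function}
Let $k$ and $t$ be positive integers.
The function $f_{k,t}$ has $n=k(t+1)$ variables: the entries $y_{m,a}$ of a $k\times t$ matrix and a \emph{mark} $z_m$ for each row $m$.
It equals $1$ if and only if some row is marked and, from the last marked row on, all rows are the same unit vector.
In other words, $f_{k,t}$ is the indicator function of the union of the sets $C_{\ell,a}$ for $\ell\in[k]$ and $a\in[t]$, where $C_{\ell,a}$ consists of the inputs such that
\begin{itemize}
\item $z_\ell=1$ and $z_m=0$ for all $m>\ell$, and
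\item for all $m\ge\ell$, we have $y_{m,a}=1$ and $y_{m,a'}=0$ for all $a'\ne a$.
\end{itemize}
Let us regard $z_m$ as a variable of row $m$.
Then $C_{\ell,a}$ is a subcube that fixes exactly the variables of rows $\ell,\ldots,k$.

\begin{LEM}\label{lem:width}
$w(f_{k,t})\le kt+1\le n$.
\end{LEM}
\begin{proof}
Fix a set $S$ of variables and let $\alpha$ be an assignment to $S$.
The subfunction given by $\alpha$ is determined by the collection of subcubes $C_{\ell,a}$ consistent with $\alpha$.
If there are none, then it is the zero function.
Otherwise choose a consistent $C_{\ell,a}$ with $\ell$ minimum.
The pair $(\ell,a)$ determines $\alpha$ on all variables of $S$ in rows $\ell,\ldots,k$, and therefore it determines which subcubes $C_{\ell',a'}$ with $\ell'\ge\ell$ are consistent with $\alpha$.
No subcube with $\ell'<\ell$ is consistent with $\alpha$.
So there are at most $kt+1$ subfunctions for $S$.
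\end{proof}

\subsection{Hiding a column}
Let us describe the idea of the lower bounds.
We first present many zero entries of the matrix, from the last row to the first.
Then we pick a column $a$ and present its remaining entries as ones.
Column $a$ now holds a vector $x$, and we wish to recover each $x_\ell$ by marking row $\ell$.
The obstacle is that a zero of $x$ in a later row forces the value of $f_{k,t}$ to be $0$.
However, the program did not know $a$ when it read these zeros, and typically it would have reached the same state on a stream that leaves their positions unread.
We may then fill those positions with ones.

For $S\subseteq[k]\times[t]$, let $\pi(S)$ be the stream of letters $(y_{m,a},0)$ with $(m,a)\in S$, listed by decreasing $m$ and, within a row, by increasing $a$.
Let $S_{>\ell}$ and $S_{\le\ell}$ be the parts of $S$ in the rows greater than $\ell$ and at most $\ell$, respectively.
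Then $\pi(S)=\pi(S_{>\ell})\,\pi(S_{\le\ell})$.
We use the same subscripts for vectors indexed by $[k]$.

Fix a column $a$.
For $R\subseteq[k]\times([t]\setminus\{a\})$ and $x\in\{0,1\}^k$, let
\[
S(R,x)=R\cup\{(m,a):x_m=0\},
\]
and let $\iota(x)$ be the stream of letters $(y_{m,a},1)$ with $x_m=1$, listed by increasing $m$.
Given a program, we write $\omega(R,x)$ for the state to which $\pi(S(R,x))\,\iota(x)$ leads.

\begin{LEM}\label{lem:complete}
Let $\ell\in[k]$ and $S'\subseteq\{\ell+1,\ldots,k\}\times([t]\setminus\{a\})$.
There is a stream $\gamma$, depending only on $\ell$, $a$, $S'$, $R_{\le\ell}$, and $x_{>\ell}$, such that
\begin{equation}\label{eq:stream}
\pi(S')\,\pi(S(R,x)_{\le\ell})\,\iota(x)\,\gamma
\end{equation}
is a complete stream specifying an input on which $f_{k,t}$ has value $x_\ell$.
Moreover, if $\pi(S')$ and $\pi(S(R,x)_{>\ell})$ lead to the same state, then \eqref{eq:stream} leads to the state obtained by reading $\gamma$ from $\omega(R,x)$.
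\end{LEM}
\begin{proof}
Outside column $a$, the first three parts of \eqref{eq:stream} assign $0$ to the entries in $S'\cup R_{\le\ell}$.
In column $a$, they assign $x_m$ to $y_{m,a}$ for all $m\le\ell$, and they assign $1$ to $y_{m,a}$ for those $m>\ell$ with $x_m=1$.
No variable occurs twice, and the set of unread variables does not depend on $x_{\le\ell}$.

Let $\gamma$ list the unread variables in a fixed order, assigning $1$ to $z_\ell$ and to the unread entries of column $a$, and $0$ to all others.
In the resulting input, row $\ell$ is the only marked row and every later row is the $a$-th unit vector.
Row $\ell$ is the $a$-th unit vector if $x_\ell=1$ and is zero otherwise.
So the value of $f_{k,t}$ is $x_\ell$.
The last assertion is immediate from the definition of $\omega(R,x)$.
\end{proof}

\subsection{Deterministic programs}
The next lemma says that a function with few values can certify only a few of its arguments to be nonempty.

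\begin{LEM}\label{lem:forget}
Let $\varphi$ be a function with at most $2^b$ values, defined on all $t$-tuples of subsets of a finite set.
Say that $a\in[t]$ is \emph{certified} by a value $\omega$ if no tuple in $\varphi^{-1}(\omega)$ has an empty $a$-th entry.
Let $A_1,\ldots,A_t$ be independent random subsets, each of which is empty with probability at least $1/2$.
Then the expected number of indices certified by $\varphi(A_1,\ldots,A_t)$ is at most $b$.
\end{LEM}
\begin{proof}
If $\omega$ certifies $j$ indices, then $\varphi(A_1,\ldots,A_t)=\omega$ has probability at most $2^{-j}$.
So the expected number of certified indices is at most the entropy of $\varphi(A_1,\ldots,A_t)$, which is at most $b$.
\end{proof}

We can now prove the main theorem.
Its last step is the chain-rule argument familiar from the augmented index problem \cite{MNSW,BJKK}.

\begin{THM}\label{thm:det}
For every integer $k\ge4$, there is an explicit function $f$ of $n=k(2k+1)$ variables such that $w(f)\le n$ and
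\[
\mu(f)\ge s(f)\ge 2^{\sqrt n/3}.
\]
\end{THM}
\begin{proof}
Let $t=2k$ and $f=f_{k,t}$.
By Lemma~\ref{lem:width}, $w(f)\le n$.
Consider a program with $2^b$ states that computes $f$ in every order, where $b$ is a real number.
Since $n\le9k^2/4$, it is enough to prove that $b\ge k/2$.

For $S\subseteq[k]\times[t]$, we say that a pair $(\ell,a)$ is \emph{exposed} in $S$ if there is no set $S'\subseteq\{\ell+1,\ldots,k\}\times([t]\setminus\{a\})$ such that $\pi(S')$ and $\pi(S_{>\ell})$ lead to the same state.
This depends on $S$ only through $S_{>\ell}$.

Choose $S$ at random as follows.
For each column independently, toss a fair coin.
On tails the column of $S$ is empty, and on heads it is a uniformly random subset of $[k]$.
For each $\ell$, apply Lemma~\ref{lem:forget} to the columns of $S_{>\ell}$ and the state to which $\pi(S_{>\ell})$ leads.
It shows that the expected number of $a$ such that $(\ell,a)$ is exposed is at most $b$.
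Hence there is a column $a$ for which the expected number of $\ell$ such that $(\ell,a)$ is exposed is at most $kb/t$.
Conditioned on heads for column $a$, this expectation is at most $2kb/t=b$.
By averaging, we can fix the part $R$ of $S$ outside column $a$ so that, for a uniformly random $X\in\{0,1\}^k$,
\begin{equation}\label{eq:exposed}
\sum_{\ell=1}^k\Pr\bigl[(\ell,a)\text{ is exposed in }S(R,X)\bigr]\le b.
\end{equation}

Fix $\ell$ and a value of $X_{>\ell}$ for which $(\ell,a)$ is not exposed, and choose a set $S'$ witnessing this.
By Lemma~\ref{lem:complete}, there is a stream $\gamma$, not depending on $X_{\le\ell}$, such that reading $\gamma$ from $\omega(R,X)$ gives the output $X_\ell$.
So for this value of $X_{>\ell}$, the uniform bit $X_\ell$ is determined by $\omega(R,X)$.
By the chain rule and \eqref{eq:exposed},
\[
b\ge I(X;\omega(R,X))
=\sum_{\ell=1}^k I(X_\ell;\omega(R,X)\mid X_{>\ell})
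\ge k-b.
\]
Therefore $b\ge k/2$.
\end{proof}

For this function the bound is tight up to a logarithmic factor in the exponent.
Indeed, a commutative monoid of size $(2t+4)^k$ can record, for each row, its mark and whether it contains no one, a single one in a specified column, or several ones.

\subsection{Randomized programs}
For randomized programs it is not enough that a suitable set $S'$ exists.
We need the two ways of reaching a state to be close in distribution, and we obtain this by taking more columns and comparing them one row at a time.
We write $d(\cdot,\cdot)$ for the total variation distance.

\begin{LEM}\label{lem:close}
Fix a program with at most $2^b$ states and $\ell\in[k]$.
For a column $a$, let $R$ be a uniformly random subset of $[k]\times([t]\setminus\{a\})$ and let $X\in\{0,1\}^k$ be uniform and independent of $R$.
Let $\sigma$ and $\sigma'$ be the states to which $\pi(S(R,X)_{>\ell})$ and $\pi(R_{>\ell})$ lead, respectively.
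Let $\Delta_a$ be the total variation distance between the distributions of $(\sigma,X_{>\ell})$ and $(\sigma',X_{>\ell})$.
Then
\[
\frac1t\sum_{a=1}^t\Delta_a\le k\sqrt{b/t}.
\]
\end{LEM}
\begin{proof}
Fix a state $\tau$ and a row $m$.
Let $B_1,\ldots,B_t$ be independent uniform bits, and let $Y$ be the state reached from $\tau$ by reading $\pi(\{(m,a):B_a=0\})$.
Let $\nu_a^c$ be the distribution of $Y$ given $B_a=c$, and let $\varepsilon(\tau,m,a)=\frac12d(\nu_a^0,\nu_a^1)$.
Both $\nu_a^0$ and $\nu_a^1$ are at distance $\varepsilon(\tau,m,a)$ from the distribution of $Y$, and so Pinsker's inequality gives $\varepsilon(\tau,m,a)^2\le I(B_a;Y)$.
As the bits are independent, $\sum_aI(B_a;Y)\le H(Y)\le b$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:row}
\frac1t\sum_{a=1}^t\varepsilon(\tau,m,a)\le\sqrt{b/t}.
\end{equation}

Both distributions in the statement are generated by steps $m=k,k-1,\ldots,\ell+1$.
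At step $m$ we draw the uniform bit $X_m$ and move from the current state $\tau$ to a new one.
The new state has distribution $\nu_a^{X_m}$ in the first process and $\nu_a^1$ in the second.
Thus, from a common state $\tau$, the two steps can be coupled to agree with probability $1-\varepsilon(\tau,m,a)$.
It follows that
\[
\Delta_a\le\sum_{m>\ell}\E\,\varepsilon(\tau_m,m,a),
\]
where $\tau_m$ is the state of the first process before step $m$.
Since $S(R,X)$ is a uniformly random subset of $[k]\times[t]$, the distribution of $\tau_m$ does not depend on $a$.
So we can average over $a$ and apply \eqref{eq:row}.
\end{proof}

\begin{THM}\label{thm:rand}
For every positive integer $k$, there is an explicit function $f$ of $n=k(144k^3+1)$ variables such that $w(f)\le n$ and every randomized program computing $f$ in every order has at least $2^{n^{1/4}/175}$ states.
\end{THM}
\begin{proof}
Let $t=144k^3$ and $f=f_{k,t}$.
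Again $w(f)\le n$ by Lemma~\ref{lem:width}.
Let $P$ be a randomized program with $2^b$ states computing $f$ in every order.
Since $n\le145k^4$, it is enough to prove that $b\ge k/50$.
We may assume that $b\le k$, so that $k\sqrt{b/t}\le1/12$.

Independently of $P$, choose a uniformly random column $a$, and then choose $R$ and $X$ as in Lemma~\ref{lem:close}.
Let $\omega=\omega(R,X)$.
For a fixed $\ell$, we compare two experiments.
\begin{enumerate}[(i)]
\item Let $\sigma$ be the state to which $\pi(S(R,X)_{>\ell})$ leads.
Choose $S'$ uniformly among the subsets of $\{\ell+1,\ldots,k\}\times([t]\setminus\{a\})$ for which $\pi(S')$ leads to $\sigma$, and run $P$ on the stream \eqref{eq:stream} with $x=X$.
If there is no such subset, output $0$.
\item Let $S'=R_{>\ell}$, let $\sigma$ be the state to which $\pi(S')$ leads, and run $P$ on the stream \eqref{eq:stream} with $x=X$.
\end{enumerate}
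In (ii) the stream is independent of $P$, so by Lemma~\ref{lem:complete} the output is $X_\ell$ with probability at least $2/3$.

Condition on a value of $(P,a,\sigma,X_{>\ell})$ that can occur in both experiments.
Then in both of them, $S'$ is uniform among the sets avoiding column $a$ for which $\pi(S')$ leads to $\sigma$, and $(R_{\le\ell},X_{\le\ell})$ is uniform and independent of $S'$.
So the conditional probabilities of outputting $X_\ell$ are equal.
By Lemma~\ref{lem:close}, the distributions of $(P,a,\sigma,X_{>\ell})$ in the two experiments are at distance at most $1/12$.
Hence the output of (i) is $X_\ell$ with probability at least $7/12$.

By the last assertion of Lemma~\ref{lem:complete}, the output of (i) can be computed from $\omega$, $P$, $a$, $R$, $X_{>\ell}$, and independent randomness.
By Fano's inequality,
\[
I(X_\ell;\omega\mid P,a,R,X_{>\ell})\ge1-h(5/12)\ge1/50,
\]
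where $h$ is the binary entropy function.
Summing over $\ell$ gives $b\ge I(X;\omega\mid P,a,R)\ge k/50$.
\end{proof}

\section{Functions with few satisfying assignments}\label{sec:sparse}
The proofs in Section~\ref{sec:main} use the fact that $f_{k,t}$ ignores the rows before the last mark.
A function with few satisfying assignments leaves no such freedom.
We will use divisibility instead, to show that on some set of variables a small commutative monoid is no better than a few linear forms.

In a commutative monoid, $u$ \emph{divides} $v$ if $v=uu'$ for some $u'$.
The first lemma is a counting argument in the spirit of Clarkson's sampling lemma~\cite{Clarkson}.

\begin{LEM}\label{lem:divide}
Let $u_1,\ldots,u_t$ be elements of a commutative monoid of size at most $2^b$.
Then there are at most $b$ indices $i$ such that $u_i$ does not divide $\prod_{j\ne i}u_j$.
\end{LEM}
\begin{proof}
Let $J$ be the set of such indices.
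Suppose that distinct subsets $J_1$ and $J_2$ of $J$ have the same product.
We may assume that there is $i\in J_1\setminus J_2$.
Then $u_i$ divides $\prod_{j\in J_2}u_j$, which divides $\prod_{j\ne i}u_j$, a contradiction.
So the $2^{\abs{J}}$ subsets of $J$ have distinct products.
\end{proof}

\begin{LEM}\label{lem:linear}
Let $b$ and $k$ be positive integers and let $M$ be a commutative monoid of size at most $2^b$.
Let $m_i(0),m_i(1)\in M$ for $i\in[k]$.
Define $\Pi(x)=\prod_{i=1}^km_i(x_i)$ for $x\in\{0,1\}^k$, and let $g=\prod_{i=1}^k(m_i(0)m_i(1))^k$.
Then there is a $b\times k$ matrix $A$ with entries in $\{-1,0,1\}$ such that for all $x,x'\in\{0,1\}^k$,
\[
Ax=Ax'\quad\text{implies}\quad g\,\Pi(x)=g\,\Pi(x').
\]
\end{LEM}
\begin{proof}
Let $\Lambda=\{y-y':\Pi(y)=\Pi(y')\}\subseteq\{-1,0,1\}^k$.
Note that $\Lambda=-\Lambda$.
Choose a maximal set $B\subseteq[k]$ containing the support of no nonzero vector of $\Lambda$.
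Then $\Pi$ is injective on the vectors supported in $B$, and so $\abs{B}\le b$.
By maximality, for each $i\notin B$ there is $\lambda_i\in\Lambda$, supported in $B\cup\{i\}$, whose $i$-th entry is $1$.

The linear map $x\mapsto x-\sum_{i\notin B}x_i\lambda_i$ takes values in the vectors supported in $B$, and its matrix has entries in $\{-1,0,1\}$.
Let $A$ consist of the rows of this matrix indexed by $B$, together with $b-\abs{B}$ zero rows.

Suppose that $Ax=Ax'$.
Then $x-x'=\sum_{i\notin B}(x_i-x'_i)\lambda_i$ is a sum of at most $k$ vectors of $\Lambda$.
So there are $r\le k$ and vectors $y^j,\tilde y^j\in\{0,1\}^k$ with $\Pi(y^j)=\Pi(\tilde y^j)$ for $j\in[r]$ such that
\[
x+\sum_{j=1}^r\tilde y^j=x'+\sum_{j=1}^ry^j.
\]
In each coordinate, the $r+1$ summands on the two sides have the same number of ones and the same number of zeros.
Therefore $\Pi(x)\prod_j\Pi(\tilde y^j)=\Pi(x')\prod_j\Pi(y^j)$.
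The two products over $j$ are equal, and they divide $g$ because $r\le k$.
\end{proof}

Next we need a small set whose members cannot all be isolated by a few linear forms with small coefficients.

\begin{LEM}\label{lem:hardset}
Let $b$ be a sufficiently large integer and let $k=4b\lceil\log b\rceil$.
There is a set $Z\subseteq\{0,1\}^k$ with $\abs{Z}\le4b$ such that for every $b\times k$ matrix $A$ with entries in $\{-1,0,1\}$, there are $x\in Z$ and $x'\in\{0,1\}^k\setminus Z$ with $Ax=Ax'$.
\end{LEM}
\begin{proof}
For a fixed $A$, each entry of $Ax$ takes at most $k+1$ values as $x$ ranges over $\{0,1\}^k$.
So the number of $x$ lying in fibers of $x\mapsto Ax$ of size at most $4b$ is at most $4b(k+1)^b$.
For large $b$ this is at most $b^{2b}\le2^{k/2}$.

Let $Z$ consist of $4b$ independent uniformly random vectors.
The probability that all of them lie in such fibers is at most $(2^{-k/2})^{4b}=4^{-bk}$.
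There are only $3^{bk}$ matrices.
Hence for some choice of $Z$, every $A$ has a fiber that meets $Z$ and has more than $4b$ elements.
\end{proof}

\begin{THM}\label{thm:sparse}
For infinitely many $n$, there is a function $f$ of $n$ variables with at most $n$ satisfying assignments such that $\mu(f)>2^{n^{1/6}}$.
\end{THM}
\begin{proof}
Let $b$ be large, and let $k$ and $Z$ be as in Lemma~\ref{lem:hardset}.
Choose a prime $t$ with $2kb<t\le4kb$, and choose disjoint sets $D_0$ and $D_1$ of $k$ directions each in the affine plane $\F_t^2$.
The variables are the pairs $(i,p)\in[k]\times\F_t^2$.
Their number is $n=kt^2=O(b^5\log^3b)$, and so $n\le b^6$.

For $a\in\F_t^2$ and $x\in\{0,1\}^k$, define an input $T_{a,x}$ as follows.
The variable $(i,a)$ has value $x_i$.
For $p\ne a$, the variable $(i,p)$ has value $1$ if the direction of the line through $a$ and $p$ is in $D_1$, and value $0$ otherwise.

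We claim that these inputs are pairwise distinct.
It is enough to consider $T_{a,x}$ and $T_{a',x'}$ with $a\ne a'$.
Take a line through $a$ that misses $a'$ and whose direction is in $D_1$.
Its $t-1>k$ points other than $a$ are seen from $a'$ in distinct directions, so one of them, say $p$, is seen in a direction outside $D_1$.
Then the two inputs differ at $(1,p)$.
This proves the claim.

Let $f$ be the indicator function of $\{T_{a,x}:a\in\F_t^2,\ x\in Z\}$.
It has at most $4bt^2\le n$ satisfying assignments.
Suppose that $f$ is computed by a program over a commutative monoid $M$ with $\abs{M}\le2^b$.
For a point $p$ and $c\in\{0,1\}$, let $u_c(p)=\prod_{i=1}^km_{(i,p)}(c)$.

Call a point $p$ \emph{bad} if for some $c\in\{0,1\}$ and some line $L$ through $p$ with direction in $D_c$, the element $u_c(p)$ does not divide $\prod_{q\in L\setminus\{p\}}u_c(q)$.
There are $2kt$ lines with directions in $D_0\cup D_1$.
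By Lemma~\ref{lem:divide}, at most $2ktb<t^2$ points are bad.
Let $a$ be a point that is not bad.

Let $e\in M$ be the product of the elements assigned by $T_{a,x}$ to the variables $(i,p)$ with $p\ne a$.
It does not depend on $x$.
The lines through $a$ are disjoint apart from $a$.
For each $c$, there are $k$ of them with direction in $D_c$, and on these $T_{a,x}$ has value $c$ away from $a$.
Therefore $g=(u_0(a)u_1(a))^k$ divides $e$.

Apply Lemma~\ref{lem:linear} to the elements $m_{(i,a)}(0)$ and $m_{(i,a)}(1)$ to obtain a matrix $A$.
By the choice of $Z$, there are $x\in Z$ and $x'\notin Z$ with $Ax=Ax'$.
Then $g\,\Pi(x)=g\,\Pi(x')$, and hence $e\,\Pi(x)=e\,\Pi(x')$.
So the program gives the same output on $T_{a,x}$ and $T_{a,x'}$.
But $f(T_{a,x})=1$ and, by the claim, $f(T_{a,x'})=0$.
This contradiction shows that $\mu(f)>2^b\ge2^{n^{1/6}}$.
\end{proof}

The proof uses commutativity, and we do not know whether $s(f)$ can be exponential for a function with at most $n$ satisfying assignments.

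\section{Commutative monoids for functions of small rank}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper}.
We show that after setting aside $O(w)$ variables, the others act through commuting matrices.
Two known ideas are involved.
Shifting to a generic point concentrates the rank on few variables, as in the work of Agrawal, Saha, and Saxena~\cite{ASS}.
An extension of a matrix that does not increase its rank produces commuting operators, as in the flat extension theorem of Curto and Fialkow~\cite{CF}.

Throughout the section, $f$ is a nonzero Boolean function on $V$ whose communication matrices have rank at most $w$.
Choose a prime $p$ with $w<p\le2w$ and regard $f$ as a multilinear polynomial over $\F_p$.
For $S\subseteq V$, let $\partial_S$ denote the partial derivative with respect to all variables in $S$.
For disjoint $L,R\subseteq V$ and a point $z$ with coordinates in an extension field of $\F_p$, define the matrix
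\[
H(L,R,z)=\bigl(\partial_{S\cup T}f(z)\bigr)_{S\subseteq L,\,T\subseteq R}.
\]
It is obtained from the communication matrix for $L$, reduced modulo $p$, by multiplying on the left and on the right by suitable matrices.
So its rank is at most $w$.
Let $\xi=(\xi_v)_{v\in V}$ be a vector of indeterminates, and let $\rho\le w$ be the maximum rank of $H(L,R,\xi)$ over all disjoint $L$ and $R$.
Then $\rank H(L,R,z)\le\rho$ for all $L$, $R$, and $z$.

\begin{LEM}\label{lem:witness}
There are disjoint $L,R\subseteq V$ and $z\in\F_p^V$ such that $\abs{L},\abs{R}\le w$ and $H(L,R,z)$ has rank $\rho$.
\end{LEM}
\begin{proof}
Choose $L_0$ and $R_0$ such that $H(L_0,R_0,\xi)$ has rank $\rho$.
Starting from $L=\emptyset$, add elements of $L_0$ to $L$ one at a time, as long as some element increases the rank of $H(L,R_0,\xi)$.
At the end $\abs{L}\le\rho$.

Let $U$ be the row space of $H(L,R_0,\xi)$ over $\F_p(\xi)$.
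For $v\in L_0$, differentiating the row indexed by $S\subseteq L$ with respect to $\xi_v$ gives zero if $v\in S$, and gives the row indexed by $S\cup\{v\}$ otherwise.
By the choice of $L$, the result lies in $U$.
By the product rule, $U$ is closed under these derivatives.
Every row of $H(L_0,R_0,\xi)$ is obtained by repeatedly differentiating the row indexed by $\emptyset$, and so it lies in $U$.
Thus $H(L,R_0,\xi)$ has rank $\rho$.

In the same way we find $R\subseteq R_0$ with $\abs{R}\le\rho$ such that $H(L,R,\xi)$ has rank $\rho$.
A nonzero $\rho\times\rho$ minor of this matrix has degree at most $\rho<p$ in each variable, and so it is nonzero at some $z\in\F_p^V$.
\end{proof}

Fix such $L$, $R$, and $z$, and let $W=V\setminus(L\cup R)$.
For $S\subseteq W$, let
\[
N_S=\bigl(\partial_{S\cup T\cup T'}f(z)\bigr)_{T\subseteq L,\,T'\subseteq R}.
\]
The matrix $N_\emptyset=H(L,R,z)$ has rank $\rho$, so $N_\emptyset=PQ$ for a matrix $P$ with $\rho$ independent columns and a matrix $Q$ with $\rho$ independent rows.

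\begin{LEM}\label{lem:commute}
There are pairwise commuting $\rho\times\rho$ matrices $A_v$ over $\F_p$, for $v\in W$, such that $N_S=P\bigl(\prod_{v\in S}A_v\bigr)Q$ for all $S\subseteq W$.
\end{LEM}
\begin{proof}
For disjoint $S,T\subseteq W$, the matrix
\[
\begin{pmatrix}N_\emptyset&N_T\\N_S&N_{S\cup T}\end{pmatrix}
\]
is formed from rows and columns of $H(L\cup S,R\cup T,z)$.
So its rank is at most $\rho$, the rank of $N_\emptyset$.
Hence there are matrices $X$ and $Y$ such that
\[
N_S=XN_\emptyset,\qquad N_T=N_\emptyset Y,\qquad N_{S\cup T}=XN_\emptyset Y.
\]
In particular, the row space and the column space of every $N_S$ are contained in those of $N_\emptyset$, and so $N_S=PA_SQ$ for a unique matrix $A_S$.
The equations above give $XP=PA_S$ and $QY=A_TQ$, and therefore $N_{S\cup T}=PA_SA_TQ$.
Thus $A_{S\cup T}=A_SA_T$, and by symmetry $A_{S\cup T}=A_TA_S$.
As $A_\emptyset$ is the identity matrix, we may take $A_v=A_{\{v\}}$.
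\end{proof}

\begin{THM}\label{thm:upper}
Let $f$ be a Boolean function whose communication matrices all have rank at most $w$, where $w$ is a positive integer. Then $\mu(f)\le(16w)^w$.
In particular, this holds if $w(f)\le w$.
\end{THM}
\begin{proof}
We may assume that $f$ is nonzero, and we use the notation above.
For $B\subseteq W$, let $U_B$ be the span of the matrices $\prod_{v\in S}A_v$ with $S\subseteq B$.
By Lemma~\ref{lem:commute}, $\dim U_W$ is the dimension of the span of all $N_S$.
This is the rank of $H(W,L\cup R,z)$, which is at most $w$.
So by adding elements one at a time, we find $B\subseteq W$ with $\abs{B}\le w$ such that $U_{B\cup\{v\}}=U_B$ for all $v\in W\setminus B$.
For such $v$ we have $A_vU_B\subseteq U_B$, and $U_B$ contains the identity matrix $\mathbf 1$.
Hence the commutative algebra $\mathcal A$ generated by $\mathbf 1$ and the matrices $A_v$ with $v\in W\setminus B$ is contained in $U_B$.
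In particular, $\abs{\mathcal A}\le p^w$.

Let us write $(x-z)^T=\prod_{v\in T}(x_v-z_v)$.
By expanding the multilinear polynomial $f$ around $z$ and using Lemma~\ref{lem:commute}, we obtain
\[
f(x)=\sum_{T\subseteq L}\sum_{T'\subseteq R}(x-z)^{T\cup T'}
\Bigl(P\prod_{v\in W}\bigl(\mathbf 1+(x_v-z_v)A_v\bigr)\,Q\Bigr)_{T,T'}.
\]
So $f(x)$ is determined by the bits $x_v$ with $v\in L\cup R\cup B$, together with the product
\[
\prod_{v\in W\setminus B}\bigl(\mathbf 1+(x_v-z_v)A_v\bigr)\in\mathcal A.
\]
These data are computed by a program over the direct product of the group $(\mathbb Z/2\mathbb Z)^{L\cup R\cup B}$ and the multiplicative monoid of $\mathcal A$.
This monoid has at most $2^{3w}p^w\le(16w)^w$ elements.
\end{proof}

Theorems~\ref{thm:det} and \ref{thm:upper} together give the following.

\begin{COR}
As $w\to\infty$, the maximum of $s(f)$ and the maximum of $\mu(f)$ over all Boolean functions with $w(f)\le w$ are both at least $2^{\Omega(\sqrt w)}$ and at most $2^{O(w\log w)}$.
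\end{COR}

As a bound in terms of rank, Theorem~\ref{thm:upper} is tight up to the logarithmic factor in the exponent.
The multiplexer with $w=2^j$ data bits and $j$ address bits is a sum of $w$ products of literals, so all its communication matrices have rank at most $w$, while it has $2^w$ subfunctions for the set of data bits.
In terms of $w(f)$, the correct exponent lies between $1/2$ and $1$, and we leave its value open.

\end{document}
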